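\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Decomposition of Banach spaces with the 3.2 intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\uu}{\mathcal U}
\newcommand{\hh}{\mathcal H}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\spn}{\operatorname{sp}}

\begin{document}
\maketitle

\begin{abstract}
Hansen and Lima proved that a finite dimensional real normed space
with the 3.2 intersection property is built from lines by
$\ell^1$- and $\ell^\infty$-sums. We prove a counterpart of their
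theorem for dual Banach spaces of arbitrary dimension. We also
classify, up to isometry, the spaces with this property which have
the Radon--Nikod\'ym property, and the duals of those which do not
contain $\ell^1$.
\end{abstract}

\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

A real Banach space has the $n.2$ intersection property ($n$.2.I.P.)
if any $n$ closed balls which meet in pairs have a common point.
For $n\ge4$ these spaces were identified by Lindenstrauss
\cite{Lin}: they are the spaces whose duals are $L^1$-spaces. The
remaining case $n=3$ gives a much larger class, which contains the
$L^1$-spaces as well as their preduals and is stable under
$\ell^1$- and $\ell^\infty$-sums. Its study goes back to Hanner
\cite{Han}. The finite dimensional spaces obtained from $\RR$ by
repeating these two sums are now called {\em Hanner spaces}.

Lima \cite{Lima77} showed that a space has the 3.2.I.P. if and only
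if its dual does. In 1981 Hansen and Lima \cite{HL} solved the
structure problem in finite dimensions: a space with the 3.2.I.P.
of finite dimension at least two has a nontrivial $L$-summand or
$M$-summand, and is therefore a Hanner space. The corresponding
problem in infinite dimensions has, to our knowledge, remained
open. What is known there concerns faces and spaces of compact
operators \cite{Lima77,Lima78}, or holds in the wider classes of
almost CL-spaces and spaces of numerical index one \cite{KMP,MP}.
For example, an infinite dimensional space with the 3.2.I.P. and
the Radon--Nikod\'ym property contains $\ell^1$ \cite{LMP}.

The statement of Hansen and Lima does not carry over word for word.
Proposition~\ref{example} gives a separable space $X$ with the
3.2.I.P. such that neither $X$ nor $X^*$ has a nontrivial summand
of either kind. In dual spaces, however, it is enough to replace
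the $\ell^\infty$-sum by a directed union of such sums. Our main
results are Theorems~\ref{dich}, \ref{rnp} and \ref{local}, which
read as follows.

\medskip

\noindent{\bf Theorem~\ref{dich}.} {\it Let $V$ be a dual Banach
space with the 3.2.I.P. and $\dim V\ge2$. Then $V$ has a nontrivial
$L$-summand, or the extreme points of its unit ball are covered by
an upward directed family of weak$^*$-closed subspaces, each the
$\ell^\infty$-sum of two nonzero spaces with the 3.2.I.P. If $V$
does not contain $c_0$, then $V$ has a nontrivial $L$-summand or
$M$-summand.}

\medskip

Let $\hh$ be the smallest class of Banach spaces which contains
$\RR$ and is closed under isometries, arbitrary $\ell^1$-sums and
finite $\ell^\infty$-sums.

\medskip

\noindent{\bf Theorem~\ref{rnp}.} {\it Let $X$ be a nonzero real
Banach space. Then $X$ has the 3.2.I.P. and the Radon--Nikod\'ym
property if and only if $X\in\hh$, and the same is true with the
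Krein--Milman property in place of the Radon--Nikod\'ym property.
Moreover, $X$ has the 3.2.I.P. and does not contain $\ell^1$ if and
only if $X^*\in\hh$.}

\medskip

\noindent{\bf Theorem~\ref{local}.} {\it Let $A$ be a finite set of
extreme points of the unit ball of a dual space $V$ with the
3.2.I.P. Then there are a Hanner space $H$ and linear contractions
$\spn A\to H\to V$ whose composition is the inclusion.}

\medskip

Theorem~\ref{local} yields a local characterization of the
3.2.I.P. among spaces spanned by their extreme points
(Corollary~\ref{lust}). We do not know whether that
characterization is valid for all Banach spaces. The theorem of
Hansen and Lima is not used in our proofs, and is recovered as the
finite dimensional case of Theorem~\ref{rnp}.

Section~\ref{sec:prel} collects the background and represents a
space with the 3.2.I.P. as a space of functions in which the
extreme points take the values $\pm1$. Section~\ref{sec:cuts} asks
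when a set of such functions can be split along a common subset of
their domain. Its four subsections lead to an equivalence relation
on the extreme points: different classes span an $\ell^1$-sum
(Proposition~\ref{additive}), and finite subsets of a nontrivial
class lie in an $\ell^\infty$-sum (Proposition~\ref{class}). The
three theorems and the example are in Section~\ref{sec:structure}.

\section{Preliminaries}\label{sec:prel}

All spaces are real and all balls $B(c,r)$ are closed. The unit
ball of $X$ is $B_X$. A linear projection $P$ is an
{\em $L$-projection} if $\|x\|=\|Px\|+\|x-Px\|$ for all $x$, and an
{\em $M$-projection} if $\|x\|=\max(\|Px\|,\|x-Px\|)$ for all $x$.
Their ranges are the $L$- and $M$-summands; see \cite{HWW}.

\subsection{Medians and extreme points}

Besides the principle of local reflexivity, we use the following
known results.

\begin{theorem}\label{known}
Let $X$ be a Banach space.
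\begin{description}
\item[(a)] {\rm(\cite[Corollary 3.3]{Lima77})} $X$ has the
3.2.I.P. if and only if $X^*$ has.
\item[(b)] {\rm(\cite{CER}, \cite[Theorem I.1.9]{HWW})} Every
$M$-projection on $X^*$ is the adjoint of an $L$-projection on $X$.
\item[(c)] {\rm(\cite{Hay}, \cite{BP})} If $X$ does not contain
$\ell^1$, then every weak$^*$-compact convex subset of $X^*$ is the
norm closed convex hull of its extreme points, and $X^*$ does not
contain $c_0$.
\item[(d)] {\rm(\cite{DU})} The Radon--Nikod\'ym property is stable
under $\ell^1$-sums and implies the Krein--Milman property, that is,
every closed bounded convex set is the closed convex hull of its
extreme points. If $X^*$ has the Radon--Nikod\'ym property, then $X$
does not contain $\ell^1$.
\end{description}
\end{theorem}

A {\em median} of $x_1,x_2,x_3$ is a point $w$ with
$\|x_i-x_j\|=\|x_i-w\|+\|w-x_j\|$ for $i\ne j$. The 3.2.I.P. is
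equivalent to the existence of medians (cf.\ \cite{Lima77}).
Indeed, a median is a common point of the three mutually tangent
balls centered at the $x_i$. Conversely, if three balls meet in
pairs, a median of their centers misses at most one of them, and
moving it towards that center until it enters that ball gives a
common point. The property therefore passes to $\ell^1$-sums, as
well as to $\ell^\infty$-sums.

Following \cite{AE}, write $t\prec x$ if $\|x\|=\|t\|+\|x-t\|$. A
median $t$ of $0,x,y$ satisfies
\begin{equation}\label{eq:median}
t\prec x,\qquad t\prec y,\qquad 2\|t\|=\|x\|+\|y\|-\|x-y\|.
\end{equation}
If $G$ is a proper face of the unit ball, $x\in\cone G$ and
$t\prec x$, then $t\in\cone G$.

Until the end of Section~\ref{sec:cuts}, $X$ is a nonzero Banach
space with the 3.2.I.P., and
\[
E=\ext B_X,\qquad \Sigma=\ext B_{X^*}.
\]
We regard the elements of $X$ as odd functions on $\Sigma$, so that
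the norm is the supremum norm. The next lemma is essentially
\cite[Theorem 4.7]{Lin}.

\begin{lemma}\label{signs}
An element $e\in X$ belongs to $E$ if and only if $|e|=1$ on
$\Sigma$. In that case $e\in\ext B_{X^{**}}$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $e\in E$ and $x\in X$. Since $e$ is
extreme, a median of $e,-e,x$ has the form $\lambda e$ with
$|\lambda|\le1$. Hence
\[
\max\|x\pm e\|=\|x-\lambda e\|+|\lambda|+1\ge\|x\|+1.
\]
With $G=\{f\in B_{X^*}:f(e)=1\}$, it follows that the
weak$^*$-compact convex set $\co(G\cup-G)$ is norming, so it equals
$B_{X^*}$. Both assertions follow.
\end{proof}

\subsection{Tripotents and supports}

From now until the end of Section~\ref{sec:cuts} we assume one of
the following.
\begin{description}
\item[(I)] $X$ is a dual space.
\item[(II)] $X$ does not contain $c_0$, and every finite
intersection of balls in $X$ is the norm closed convex hull of its
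extreme points.
\end{description}
The word {\em closed} will refer to the weak$^*$ topology in case
(I) and to the norm topology in case (II). In both cases a nonempty
finite intersection of balls has an extreme point.

\begin{definition}
A {\em tripotent} is an element $m\in X$ with values in
$\{0,\pm1\}$. Its {\em support} is $s(m)=\{f\in\Sigma:f(m)\ne0\}$,
and subsets of $\Sigma$ of this form are called {\em supports}. For
a support $S$ we put $S^c=\Sigma\setminus S$ and
$X_S=\{x\in X:x=0\text{ on }S^c\}$. We say that $S$ {\em cuts} $x$
if the function $x1_S$ belongs to $X$, and that it cuts a set if it
cuts each member.
\end{definition}

For a tripotent $m$ the set
\[
F(m)=B(0,1)\cap B(2m,1)=\{z\in B_X:z=m\text{ on }s(m)\}
\]
is a face of $B_X$, symmetric about $m$. Thus a nonempty finite
intersection of such faces contains a point of $E$. Faces of this
kind are the $M$-faces of \cite{HL}. The word tripotent is borrowed
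from Jordan triple theory, where tripotents describe faces in the
same way \cite{ER}.

\begin{lemma}\label{supports}
\begin{description}
\item[(a)] The tripotents are the elements $(e+e')/2$ with
$e,e'\in E$. Complements of supports, unions of two disjoint
supports, and differences of nested supports are supports.
\item[(b)] For a nonempty support $S$, the subspace $X_S$ is
closed, has the 3.2.I.P., and inherits {\rm(I)} or {\rm(II)}. The
extreme points of its unit ball are the tripotents with support
$S$.
\end{description}
\end{lemma}

\begin{proof}
(a) If $e\in F(m)\cap E$, then $2m-e\in E$, and $e-m$ is a
tripotent with support $s(m)^c$. Tripotents with disjoint supports
can be added. The rest follows.

(b) Let $d$ be a tripotent with support $S^c$. The ball of $X_S$
with center $c$ and radius $r$ is $B(c+rd,r)\cap B(c-rd,r)$, and
$d+B_{X_S}$ is the face $F(d)$. This gives everything except the
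3.2.I.P. If three balls of $X_S$ with centers $c_i$ and radii $r_i$
meet in pairs, then so do the balls
\[
B(c_1+r_1d,r_1),\qquad B(c_2-r_2d,r_2),\qquad B(c_3,r_3)
\]
of $X$. A common point of these vanishes on $S^c$ and lies in the
given balls.
\end{proof}

The elements cut by a support $S$ form the subspace
\[
M_S=X_S\oplus^{\ell^\infty}X_{S^c}.
\]
It has the 3.2.I.P., is closed (by the Krein--\v Smulian theorem in
case (I)), and is the closed span of its tripotents. If $S$ cuts a
tripotent $m$, then $S\cap s(m)$ is a support.

These notions do not change when they are computed in the Banach
space $X_S$. By the lemma, the tripotents of $X_S$ are those of $X$
which lie in $X_S$, and each is the average of two with support
$S$. If $T\subset S$ and $m'$ has support $S\setminus T$, then
$B_{X_T}=\{x\in X_S:\|m'\pm x\|\le1\}$. Thus the supports of $X_S$
may be identified with the supports of $X$ contained in $S$.

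\begin{lemma}\label{limits}
Let $\mathcal T$ be a nonempty downward directed family of
supports, all of which cut some fixed element of $E$. There is a
support $S$ with $X_S=\bigcap_{T\in\mathcal T}X_T$. If $b\in E$ is
cut by the members of a cofinal subfamily, then $S$ cuts $b$, and
in case {\rm(I)} $b1_S$ is a weak$^*$ cluster point of the
corresponding elements $b1_T$.
\end{lemma}

\begin{proof}
A strictly decreasing sequence of supports gives infinitely many
disjointly supported nonzero tripotents, and these span $c_0$. So
in case (II) the family has a smallest member.

In case (I) put $N=\bigcap X_T$. Passing to a cofinal subfamily
does not change $N$, so let $b\in E$ be cut by every
$T\in\mathcal T$. Let $u$ be a weak$^*$ cluster point of the net
$u_T=b1_{T^c}$. The weak$^*$-compact faces $F(u_T)=u_T+B_{X_T}$
decrease, and on passing to the limit we see that their
intersection is $F=u+B_N$. If $z$ is an extreme point of $F$, so is
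$2u-z$. Hence $u$ is a tripotent. The faces $F$ and $F(u)$ are both
symmetric about $u$, so they coincide. With $S=s(u)^c$ this says
that $N=X_S$, which determines $S$ independently of $b$. Since
$b\in F(u)$, we have $b-u=b1_S$.
\end{proof}

\section{Cutting sets of extreme points}\label{sec:cuts}

\subsection{Interpolation of supports}

\begin{lemma}\label{overlap}
Let $a,b$ be tripotents with $s(a)\cup s(b)=\Sigma$. There is a
support $T$ with $s(b)^c\subset T\subset s(a)$ which cuts both $a$
and $b$.
\end{lemma}

\begin{proof}
The supports $s(a)^c$ and $s(b)^c$ are disjoint, so their union is
the support of a tripotent $d$. The three balls $B(0,1)$ and
$B(a+b\pm d,1)$ meet in pairs. Their intersection is the face
\[
\{z\in B_X:z=\operatorname{sgn}(a+b)\text{ wherever }a+b\ne0\}.
\]
Choose $z\in E$ in this face, and choose $z'\in E$ in the same way
for $a-b$. Let $T=\{z=z'\}$, the support of $(z+z')/2$.

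On $s(b)^c$ we have $z=z'=a$, and on $s(a)^c$ we have $z=-z'=b$. At
any other point either $a=b=z$ or $a=-b=z'$. It follows that
$(z+z')/2=a1_T$ and $(z-z')/2=b1_{T^c}$.
\end{proof}

\begin{proposition}\label{interp}
If $R\subset S$ are supports, there is a support $T$ with
$R\subset T\subset S$ which cuts every tripotent in $X_S$ and every
tripotent in $X_{R^c}$.
\end{proposition}

\begin{proof}
First fix a tripotent $a$ with support $S$. We find a support
between $R$ and $S$ which cuts $a$ and all tripotents in $X_{R^c}$.
A support contained in $S$ cuts $a$ if and only if it cuts
$a+a'\in E$, where $a'$ is a tripotent with support $S^c$. By
Lemma~\ref{limits} and Zorn's lemma, there is a minimal support $T$
between $R$ and $S$ which cuts $a$. If $b$ is a tripotent with
support $R^c$, Lemma~\ref{overlap} applied to $a1_T$ and $b$ gives
a support between $R$ and $T$ which cuts $a$ and $b$. By minimality
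it is $T$. Taking averages, $T$ cuts all tripotents in $X_{R^c}$.

Now consider the supports between $R$ and $S$ which cut all
tripotents in $X_{R^c}$; one of them is $R$. Complete the
tripotents with support $R^c$ to elements of $E$ as above, and
apply Lemma~\ref{limits} to complements. Zorn's lemma then gives a
maximal such support $T$. Given $a$ with support $S$, the first
paragraph provides $T'$ between $T$ and $S$ which cuts $a$ and all
tripotents in $X_{T^c}$. For a tripotent $b\in X_{R^c}$, the
support $T'$ cuts both terms of $b=b1_T+b1_{T^c}$. Hence $T'=T$, so
$T$ cuts $a$. Taking averages again completes the proof.
\end{proof}

\subsection{Common cuts}

A support is {\em central} if it cuts every element of $X$. The
central supports form a Boolean algebra of sets. For the rest of
this section we fix a proper filter $\uu$ in this algebra. A subset
of $\Sigma$ is {\em negligible} if it misses some member of $\uu$.
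We write $x\equiv y$, and call $x$ and $y$ {\em congruent}, if they
agree outside a negligible set. A general filter is needed only for
Theorem~\ref{local}. In the other applications $\uu=\{\Sigma\}$, so
that negligible means empty and congruent means equal.

\begin{definition}
A support $T$ is {\em proper} if neither $T$ nor $T^c$ is
negligible. A set of tripotents is {\em decomposable} if it is cut
by a proper support.
\end{definition}

A set remains decomposable when finitely many of its members are
replaced by congruent tripotents, since $T$ may be replaced by
$T\cap Z$ with $Z\in\uu$.

\begin{lemma}\label{merge}
Let $A$ be a decomposable set of tripotents, and let $B$ be a set
of tripotents cut by a proper support $U$. Suppose that some
$m\in A$ has non-negligible support contained in $U$ or in $U^c$.
Then $A\cup B$ is decomposable.
\end{lemma}

\begin{proof}
Let $S$ be a proper support which cuts $A$. Passing to complements
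if necessary, assume that $s(m)\subset U$ and that the support
$R=s(m)\cap S$ is not negligible. Let $T$ be given by
Proposition~\ref{interp} for $R\subset S$. Then $T$ is proper and
cuts $A$. It also cuts a tripotent with support $U^c$, so
$T\setminus U$ and $T\cap U$ are supports. Replacing $S$ by $T$, we
may thus assume that $Q=S\cap U$ is a non-negligible support. From
here on the pairs $(A,S)$ and $(B,U)$ play symmetric roles.

Apply Proposition~\ref{interp} to $Q\subset S$ and to
$S\setminus U\subset S$, obtaining $T_1$ and $T_2$. Put
$P=T_1\cap T_2$. Then
\[
T_1\cup T_2=S,\qquad P\setminus U=T_1\setminus U,\qquad
P\cap U=T_2\cap U.
\]
Since $T_1$ cuts the tripotents in $X_{U^c}$ and $T_2$ cuts those
in $X_U$, the last two identities show that $P$ is a support and
cuts $B$. It cuts $A$ because $1_P=1_{T_1}+1_{T_2}-1_S$. If $P$ is
not negligible, it is proper and we are done.

Otherwise $P$ misses some $Z\in\uu$, and then $Q\cap Z=T_1\cap Z$
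cuts $A$. By symmetry, either we are done or $Q\cap Z'$ cuts $B$
for some $Z'\in\uu$. In that case the proper support
$Q\cap Z\cap Z'$ cuts $A\cup B$.
\end{proof}

\subsection{Intersections of three faces}

To apply Lemma~\ref{merge} we need tripotents supported in the
intersection of two given supports. They come from the next lemma,
which concerns four balls and uses the 3.2.I.P. in both $X$ and
$X^*$.

\begin{lemma}\label{three}
Let $m_1,m_2,m_3$ be nonzero tripotents with $m_im_j\ge0$ on
$\Sigma$ for all $i,j$. Then $F(m_1)\cap F(m_2)\cap F(m_3)$ is
nonempty, or there are $f_1,f_2,f_3\in\Sigma$ with $f_i(m_i)=1$ and
$\|f_1+f_2+f_3\|\le1$.
\end{lemma}

\begin{proof}
Let $G_i=\{g\in B_{X^*}:g(m_i)=1\}$. The balls $B(0,1)$,
$B(2m_i,1)$, $B(2m_j,1)$ meet in pairs, and a common point takes
the value $1$ on $G_i\cup G_j$. So the norm is additive on
$\cone G_i+\cone G_j$.

\medskip

Case 1. The norm is additive on $\cone G_1+\cone G_2+\cone G_3$.
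For a unit vector $z\in X$ put
$\delta_i(z)=\max_{g\in G_i}(1-g(z))$, so that
$\|2m_i-z\|\le1+\delta_i(z)$. The weak$^*$-compact set
$\co(G_1\cup G_2\cup G_3)$ lies in the unit sphere. Separating it
from $\frac34B_{X^*}$, we obtain a unit vector $z$ with
$\delta_i(z)\le1/4$ for all $i$.

Suppose that $\delta_i(z)\le1$, and let $t$ be a median of
$0,z,2m_i$. By (\ref{eq:median}), $\|t\|\ge1/2$. Put $z'=t/\|t\|$.
Since $t\prec2m_i$, we have $\delta_i(z')=0$. Since $t\prec z$, we
have $\|t\|-g(t)\le1-g(z)$ for all $g\in B_{X^*}$, and so
$\delta_j(z')\le2\delta_j(z)$ for all $j$. Performing this step for
$i=1,2,3$ in turn gives a point of all three faces.

\medskip

Case 2. There are $y_i\in\cone G_i$ with
$2\delta:=\sum\|y_i\|-\|\sum y_i\|>0$. For any such triple there
are $t_i$ with
\begin{equation}\label{eq:balance}
t_i\prec y_i,\qquad\|t_i\|=\delta,\qquad\|t_1+t_2+t_3\|=\delta.
\end{equation}
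Indeed, let $t_3$ be a median of $0,y_3,-(y_1+y_2)$. Then
$\|t_3\|=\delta$ and $\|y_1+y_2+t_3\|=\|y_1\|+\|y_2\|-\delta$. Thus
replacing $y_3$ by $t_3\in\cone G_3$ leaves $\delta$ unchanged, and
we can treat $y_2$ and $y_1$ in the same way.

It follows that the weak$^*$-compact convex set
\[
K=\{g\in G_1:\|g+g_2+g_3\|\le1\text{ for some }g_2\in G_2,\
g_3\in G_3\}
\]
is nonempty. It is a face of $G_1$. For suppose
$g=\lambda g'+(1-\lambda)g''$ with $g',g''\in G_1$, $0<\lambda<1$
and $\|g+g_2+g_3\|\le1$. Since $\|g_2+g_3\|=2$, the triangle
inequality gives $\|\lambda g'+g_2+g_3\|=2-\lambda$. The triple
$(\lambda g',g_2,g_3)$ therefore has $\delta=\lambda$. In
(\ref{eq:balance}) this forces $t_1=\lambda g'$, whence $g'\in K$.

So $K$ contains some $f_1\in\Sigma$. Repeat the argument in the
second variable, with $G_1$ replaced by the face $\{f_1\}$, to
obtain $f_2$. Then repeat it in the third variable to obtain $f_3$.
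\end{proof}

\begin{definition}
A {\em block} is a triple $p=\{p_1,p_2,p_3\}$ of tripotents whose
supports are not negligible and partition $\Sigma$. Its
{\em vertices} are the elements $\pm p_1\pm p_2\pm p_3$ of $E$.
\end{definition}

Blocks arise from linear relations. Suppose that $e,c,d,d'\in E$
satisfy
\begin{equation}\label{eq:four}
e+c\equiv d+d',\qquad e\not\equiv d,\quad e\not\equiv d',\quad
d\not\equiv-d'.
\end{equation}
Make the four elements equal to one another outside a suitable
$Z\in\uu$, so that $e+c=d+d'$. They are then vertices of the block
$\{(d+d')/2,\,(e-d)/2,\,(e-d')/2\}$.

\begin{lemma}\label{twoblocks}
Let $p$ and $q$ be blocks with a common vertex. There is a
tripotent $r$ whose support is not negligible and is disjoint from
some $s(p_i)$ and from some $s(q_j)$.
\end{lemma}

\begin{proof}
After changing signs, the common vertex is $a=\sum p_i=\sum q_j$.
After renumbering, $s(p_1)\cap s(q_1)$ is not negligible. Since all
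our functions are odd, it is enough to describe them on $\{a=1\}$.
This set is partitioned into the cells
$\Sigma_{ij}=\{p_i=q_j=1\}$.

As $(p_1-q_1)-(q_3-p_3)=q_2-p_2$, the balls $B(0,1)$,
$B(2(p_1-q_1),1)$ and $B(2(q_3-p_3),1)$ meet in pairs. Hence there
is $z\in E\cap F(p_1-q_1)\cap F(q_3-p_3)$. Membership in these two
faces means that
\[
z=1\text{ on }\Sigma_{ij}\text{ for }i<j,\qquad
z=-1\text{ on }\Sigma_{ij}\text{ for }i>j.
\]
If necessary, interchange $p$ and $q$ and replace $z$ by $-z$. We
may then assume that $D=\Sigma_{11}\cap\{z=-1\}$ is not negligible.

Consider the tripotent $m=(z+(a-2p_1))/2$. On $\{a=1\}$ it equals
$-1$ at the points of $D$ and is nonnegative elsewhere. So
Lemma~\ref{three} applies to $p_3,q_2,m$. If there is
$e\in E\cap F(p_3)\cap F(q_2)\cap F(m)$, then $r=(a-e)/2$ vanishes
on $s(p_3)\cup s(q_2)$ and equals $1$ on $D$, as required.

Otherwise there are $f_i\in\Sigma$ with
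$f_1(p_3)=f_2(q_2)=f_3(m)=1$ such that $g=f_1+f_2+f_3$ has norm at
most one. Since $f_1(a)=f_2(a)=1$, we get $f_3(a)=-1$ and $g(a)=1$.
In particular $-f_3\in D$. From $\|a-2p_1\|=\|a-2q_1\|=1$ we obtain
\[
0\le g(p_1)=f_2(p_1)-1,\qquad 0\le g(q_1)=f_1(q_1)-1.
\]
Thus $f_1\in\Sigma_{31}$ and $f_2\in\Sigma_{12}$. It follows that
$g(z)=1$, $g(p_3)=1$ and $g(q_3)=0$. So $g(z-2(q_3-p_3))=3$,
contrary to $z\in F(q_3-p_3)$.
\end{proof}

\subsection{Linked extreme points}

\begin{definition}
Being {\em linked} is the smallest equivalence relation on $E$
which relates $e$ to $e'$ whenever $e\equiv\pm e'$ or $e,e'$ are
vertices of one block. Its equivalence classes will be called
{\em classes}. A class is {\em trivial} if $e\equiv\pm e'$ for any
two of its members.
\end{definition}

Put $\|x\|_\uu=\inf_{Z\in\uu}\|x1_Z\|$. The following proof adapts
the quadrangle argument from the theory of modular graphs
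(see \cite{BC}).

\begin{proposition}\label{additive}
Let $C$ be a union of classes. If $x\in\spn C$ and
$y\in\spn(E\setminus C)$, then $\|x-y\|_\uu=\|x\|_\uu+\|y\|_\uu$.
\end{proposition}

\begin{proof}
By homogeneity and continuity we may work in the additive group
$\Lambda$ generated by $E$. The values of an element $x\in\Lambda$
are integers with the parity of $\|x\|_\uu$. Call $e\in E$ a
{\em part} of $x$ if $\|x-e\|_\uu=\|x\|_\uu-1$.

\medskip

Step 1. {\it If $x,y\in\Lambda$ and
$\|x-y\|_\uu<\|x\|_\uu+\|y\|_\uu$, then $x$ and $y$ have a common
part.} Let $k=\|x\|_\uu$ and $l=\|y\|_\uu$. Choose $Z\in\uu$ at
which the infima defining these three seminorms are attained. Fix
$a\in E$, and redefine $x$ and $y$ to be $ka$ and $la$ outside $Z$.
Then $\|x\|=k$, $\|y\|=l$ and $\|x-y\|<k+l$, so a median $t$ of
$0,x,y$ is nonzero. By parity,
\[
B(0,1)\cap B(x,k-1)=\{z\in B_X:z=x/k\text{ wherever }|x|=k\}.
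\]
This is a face containing $t/\|t\|$, and the same holds for $y$. An
extreme point of the intersection of the two faces is a common
part. Taking $y=x$, we also see that an element of $\Lambda$ of
seminorm one is congruent to an element of $E$.

\medskip

Step 2. {\it Suppose $x\equiv e_1+\cdots+e_k$, where $e_i\in C$ and
$\|x\|_\uu=k$. Then every part $e$ of $x$ lies in $C$, and $x-e$ is
congruent to a sum of $k-1$ elements of $C$.} We use induction on
$k$. The assertion is clear if $k=1$ or $e\equiv e_k$. Otherwise
$x-e$ and $x-e_k$ have seminorm $k-1$, and their difference has
seminorm $2$. Removing a common part $k-2$ times, we obtain
\[
x-e\equiv w+c,\qquad x-e_k\equiv w+d,\qquad c,d\in E,\quad
\|w\|_\uu=k-2.
\]
Here $d$ is a part of $x-e_k$. By induction, $d\in C$ and $w$ is
congruent to a sum of $k-2$ elements of $C$. We have
$e+c\equiv e_k+d$, and $d\not\equiv-e_k$ because $\|x\|_\uu=k$.
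Either $e\equiv d$ and $c\equiv e_k$, or (\ref{eq:four}) applies.
In both cases $e,c\in C$, which completes the induction.

\medskip

Adding an element $c\in C$ to $x\in\Lambda$ either raises the
seminorm by one, or lowers it by one, in which case $-c$ is a part
of $x$. So by Step 2, every $x$ in the group generated by $C$ is
congruent to a sum of exactly $\|x\|_\uu$ elements of $C$, and all
its parts lie in $C$. The same is true for $E\setminus C$. Step 1
now gives the result.
\end{proof}

For a nontrivial class $C$, let $\mathcal M(C)$ be the family of
subspaces $M_T$, where $T$ is a proper support which cuts some
block with vertices in $C$.

\begin{proposition}\label{class}
Let $C$ be a nontrivial class.
\begin{description}
\item[(a)] Every finite subset of $C$ lies in a member of
$\mathcal M(C)$, and so is decomposable.
\item[(b)] If $\uu=\{\Sigma\}$, then $\mathcal M(C)$ is upward
directed, and the extreme points of the unit ball of each member
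lie in $C$.
\item[(c)] If $\uu=\{\Sigma\}$ and $X$ does not contain $c_0$, then
$\mathcal M(C)$ has a largest member, which is the closed span of
$C$.
\end{description}
\end{proposition}

\begin{proof}
Let $A$ be a decomposable set containing a block $p$ with vertices
in $C$. We claim that $A\cup q$ is decomposable for every block $q$
with vertices in $C$. The two blocks are joined by a finite chain
of blocks in which consecutive members have congruent vertices. So
we may assume that $\sum p_j=\sum q_j$ on some $Z\in\uu$. Replacing
$q_j$ by $q_j1_Z+p_j1_{Z^c}$, we may assume that $p$ and $q$ have a
common vertex.

Take $r$, $i$ and $j$ from Lemma~\ref{twoblocks}. By
Lemma~\ref{merge} with $U=s(p_i)$ and $m=p_i$, the set $A\cup\{r\}$
is decomposable. By the same lemma with $U=s(q_j)$ and $m=r$, so is
$A\cup\{r\}\cup q$. This proves the claim.

(a) A single block is decomposable, and every element of $C$ is
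congruent to a vertex of a block. Apply the claim finitely many
times.

(b) Let the proper supports $T$ and $U$ cut blocks $p$ and $q$ with
vertices in $C$. Let $A$ be the set of tripotents in $M_T$. By the
claim, $A\cup q$ is decomposable. By Lemma~\ref{merge} we may
adjoin the tripotents $q_j1_U$, since they are cut by $s(q_1)$. One
of these is nonzero, so by the same lemma we may then adjoin all
tripotents in $M_U$. The resulting proper support $T'$ satisfies
$M_T\cup M_U\subset M_{T'}$, and it cuts $p$.

The extreme points of the unit ball of $M_T$ are the sums $u+u'$ of
tripotents with supports $T$ and $T^c$. As $M_T$ contains a block,
we may suppose that $\dim X_T\ge2$. Then for each $u$ there is a
tripotent $v\ne\pm u$ with support $T$. For any such $v$, the
elements $\pm u\pm u'$ and $\pm v\pm u'$ are the vertices of the
block $\{(u+v)/2,(u-v)/2,u'\}$. In the same way $u+u'$ is linked to
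$u+v'$ if $v'\ne\pm u'$ has support $T^c$. So all these extreme
points lie in one class, which must be $C$.

(c) Call a nonzero tripotent {\em indecomposable} if it is not the
sum of two nonzero tripotents with disjoint supports. Every nonzero
tripotent is a finite disjoint sum of indecomposable ones, since
otherwise repeated splitting would produce a copy of $c_0$. Refine
a block with vertices in $C$ in this way to $r_1,\dots,r_n$, where
$n\ge3$. Any two of the elements $\sum\pm r_i$ are vertices of a
common block, so they all lie in $C$. By (a), the $r_i$ lie in some
$M_{T_0}\in\mathcal M(C)$. If $M_T\supset M_{T_0}$, then $T$ cuts
each $r_i$ and is therefore a union of some of the sets $s(r_i)$.
There are only finitely many such $T$, and (c) follows from (a) and
(b).
\end{proof}

\section{Structure theorems}\label{sec:structure}

Except in subsection~\ref{sub:local}, the filter is $\{\Sigma\}$.

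\subsection{Dual spaces}

Proposition~\ref{additive} splits only the span of the extreme
points, which can be a small part of a dual space. To split the
whole space we apply Section~\ref{sec:cuts} to its dual.

\begin{proposition}\label{Lproj}
Let $V$ be a dual space with the 3.2.I.P., and suppose that
$e,e'\in\ext B_V$ are not linked. Then there is an $L$-projection
$P$ on $V$ with $Pe=e$ and $Pe'=0$.
\end{proposition}

\begin{proof}
Let $W=V^*$, regarded as a space of functions on
$\ext B_{V^{**}}$. By Lemma~\ref{signs}, $e$ and $e'$ are points of
this set, and evaluation at either of them is weak$^*$-continuous
on $W$.

\medskip

Step 1. {\it The segment $[e,e']$ is a face of $B_{V^{**}}$.} An
extreme point of the face $B(0,1)\cap B(e+e',1)$ of $B_V$ other
than $e$ and $e'$ would link them, by (\ref{eq:four}). So this face
is $[e,e']$. Let $\zeta$ belong to the corresponding face of
$B_{V^{**}}$. By local reflexivity, $\zeta$ is the weak$^*$ limit
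of a net $z_\alpha$ in $V$ with
$\|z_\alpha\|\le1+\varepsilon_\alpha$ and
$\|e+e'-z_\alpha\|\le1+\varepsilon_\alpha$, where
$\varepsilon_\alpha\to0$. By the 3.2.I.P.,
$B(z_\alpha,\varepsilon_\alpha)$ meets $[e,e']$. Hence
$\zeta\in[e,e']$.

\medskip

Step 2. {\it Let $m\in W$ be a nonzero tripotent, and suppose that
$z_1(e)=z_2(e')=1$ for some $z_1,z_2\in F(m)$. Then
$z(e)=z(e')=1$ for some extreme point $z$ of $F(m)$.} Let
$G=\{h\in B_{V^{**}}:h(m)=1\}$. Elements of $F(m)$ equal $1$ on
$G$, so $-e,-e'\notin G$. Since $G$ is a face, $-G$ is disjoint
from $[e,e']$. By Step 1 and (\ref{eq:median}), the norm is
additive on $\cone[e,e']+\cone G$. Separation now gives, for each
$\varepsilon>0$, an element of $B_W$ which is at least
$1-\varepsilon$ on $G\cup\{e,e'\}$. Its distance from $2m$ is at
most $1+\varepsilon$. By weak$^*$ compactness the face
$\{z\in F(m):z(e)=z(e')=1\}$ is nonempty, and we take an extreme
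point of it.

\medskip

Since $\|e\pm e'\|=2$, there are $b_\pm\in\ext B_W$ with
$b_\pm(e)=1$ and $b_\pm(e')=\pm1$. Let $A$ range over the finite
subsets of $\ext B_W$ which contain $b_+$ and $b_-$. For each $A$,
choose a support $T_A$ minimal among those which contain $e$ and
cut $A$. It exists by Zorn's lemma and Lemma~\ref{limits}, because
evaluation at $e$ is weak$^*$-continuous.

\medskip

Step 3. {\it $e'\notin T_A$.} Suppose that $e'\in T=T_A$. To each
extreme point $g$ of the unit ball of $W_T$ assign the sign
$g(e)g(e')$. Both signs occur, as $b_\pm1_T$ show.

Let $g_1\ne\pm g_2$ have sign $-1$, normalized so that
$g_1(e)=g_2(e')=1$. Let $d$ be a tripotent with support $T^c$.
Step 2, with $m=(g_1+g_2)/2+d$ and $z_i=g_i+d$, gives $z=g+d$,
where $g$ has sign $+1$ and both $g$ and $g_1+g_2-g$ are extreme in
the unit ball of $W_T$. By (\ref{eq:four}), $g_1$, $g_2$ and $g$
are linked in $W_T$. The same argument with $-e'$ in place of $e'$
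applies to two elements of sign $+1$.

Consequently, either $W_T$ has a single class, or the only extreme
points of its unit ball are $\pm b_+1_T$ and $\pm b_-1_T$. In both
cases $A1_T$ is decomposable in $W_T$: use
Proposition~\ref{class}(a) in the first, and the support of
$(b_++b_-)1_T/2$ in the second. So $T$ is the disjoint union of two
nonempty supports which cut $A$. One of them contains $e$,
contradicting minimality.

\medskip

Step 4. Given $A$, let $A'$ contain $A$ and all elements
$b1_{T_A}-b1_{T_A^c}$ with $b\in A$. Then $T_{A'}\cap T_A$ is a
support which contains $e$ and cuts $A$, so $T_A\subset T_{A'}$.
Thus the $T_A$ are upward directed, and each $b\in\ext B_W$ is cut
by a cofinal subfamily. Lemma~\ref{limits}, applied to the
complements, gives a support $S$ which cuts all of $\ext B_W$.
Evaluating the weak$^*$ cluster point $b_+1_S$ at $e$ and $e'$
shows that $e\notin S$ and $e'\in S$. As $M_S$ is weak$^*$-closed,
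$M_S=W$. So multiplication by $1_{S^c}$ is an $M$-projection on
$W$. By Theorem~\ref{known}(b) it is the adjoint of the required
$L$-projection.
\end{proof}

\begin{theorem}\label{dich}
Let $V$ be a dual Banach space with the 3.2.I.P. and $\dim V\ge2$.
Then $V$ has a nontrivial $L$-summand, or the extreme points of its
unit ball are covered by an upward directed family of
weak$^*$-closed subspaces, each the $\ell^\infty$-sum of two
nonzero spaces with the 3.2.I.P. If $V$ does not contain $c_0$,
then $V$ has a nontrivial $L$-summand or $M$-summand.
\end{theorem}

\begin{proof}
If there are at least two classes, apply Proposition~\ref{Lproj}.
Otherwise $\ext B_V$ is a single class $C$, which is nontrivial
since $\dim V\ge2$. By Proposition~\ref{class}, $\mathcal M(C)$ is
the required family, and $V$ itself is a member if $V$ does not
contain $c_0$.
\end{proof}

\subsection{An indecomposable example}

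The directed family in Theorem~\ref{dich} cannot in general be
reduced to a single subspace.

\begin{proposition}\label{example}
There is a separable infinite dimensional space $X$ with the
3.2.I.P. such that neither $X$ nor $X^*$ has a nontrivial
$L$-summand or $M$-summand.
\end{proposition}

\begin{proof}
Let $H_1=\RR b_1$. Let $H_n=H_{n-1}\oplus^{\ell^1}\RR b_n$ for even
$n$, and $H_n=H_{n-1}\oplus^{\ell^\infty}\RR b_n$ for odd $n\ge3$.
Let $X$ be the completion of $\bigcup H_n$. Then $X^*$ is the space
of sequences whose truncations are bounded in the spaces $H_n^*$,
normed by the supremum of these norms. Each $H_n^*$ has the
3.2.I.P., so $X^*$ has it by weak$^*$ compactness, and hence so
does $X$. By duality and Theorem~\ref{known}(b), it suffices to
show that every $L$-projection $P$ on $X$ or $X^*$ satisfies
$\|P\|+\|I-P\|\le1$.

Suppose that $\|u\pm h\|=\|u\|=1$. Adding the inequalities
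\begin{align*}
\|P(u+h)\|+\|P(u-h)\|&\ge2\|Ph\|,\\
\|(I-P)(u+h)\|+\|(I-P)(u-h)\|&\ge2\|(I-P)u\|,
\end{align*}
we get $\|Ph\|\le\|Pu\|$. The same holds for $I-P$. So if also
$\|u\pm k\|=1$, then
\begin{equation}\label{eq:hk}
\|Ph\|+\|(I-P)k\|\le1.
\end{equation}
In $X$ this applies to all finitely supported $h,k\in B_X$, with
$u=b_n$ for a large odd $n$.

In $X^*$ the odd coordinates of every vector are summable. So it is
enough to consider $\xi,\eta\in B_{X^*}$ with finitely many nonzero
odd coordinates. For large even $n$, (\ref{eq:hk}) applies with
$u=b_n^*$, $h=\xi-\xi_nb_n^*$ and $k=\eta-\eta_nb_n^*$. The $b_n^*$
with even $n$ span $c_0$ isometrically. Averaging over $N$ values
of $n$ therefore gives $\|P\xi\|+\|(I-P)\eta\|\le1+2/N$, and we let
$N\to\infty$.
\end{proof}

\subsection{Spaces with the Radon--Nikod\'ym property}

\begin{theorem}\label{rnp}
Let $X$ be a nonzero real Banach space. Then $X$ has the 3.2.I.P.
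and the Radon--Nikod\'ym property if and only if $X\in\hh$, and the
same is true with the Krein--Milman property in place of the
Radon--Nikod\'ym property. Moreover, $X$ has the 3.2.I.P. and does
not contain $\ell^1$ if and only if $X^*\in\hh$.
\end{theorem}

\begin{proof}
The operations defining $\hh$ preserve the 3.2.I.P. and the
Radon--Nikod\'ym property. Together with Theorem~\ref{known}(a) and
(d), this proves the ``if'' statements. A space with the
Krein--Milman property satisfies (II), and by
Theorem~\ref{known}(c) so does the dual of a space not containing
$\ell^1$. It remains to show that a nonzero space $X$ with the
3.2.I.P. and (II) belongs to $\hh$.

Such a space is the norm closed span of $E$. By
Proposition~\ref{additive}, it is the $\ell^1$-sum of the closed
spans of its classes. By Proposition~\ref{class}(c), each of these
is a line or has the form $X_T\oplus^{\ell^\infty}X_{T^c}$ with
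both terms nonzero. These terms again have the 3.2.I.P. and (II).

So if $X\notin\hh$, then $X$ contains a sum
$X_1\oplus^{\ell^\infty}Y_1$ of nonzero spaces, where $X_1$
satisfies the same hypotheses and $X_1\notin\hh$. Repeating this,
we obtain $X_n\supset X_{n+1}\oplus^{\ell^\infty}Y_{n+1}$ for all
$n$. Unit vectors $y_n\in Y_n$ then span $c_0$, contrary to (II).
\end{proof}

The members of $\hh$ have the Schur property and a
$1$-unconditional basis, possibly uncountable, since these
properties are preserved by the defining operations. Hence a space
with the 3.2.I.P. which does not contain $\ell^1$ is an Asplund
space with the metric approximation property and the
Dunford--Pettis property.

\subsection{Finite sets of extreme points}\label{sub:local}

In the presence of $c_0$, repeated splitting need not terminate.
For finitely many extreme points this can be overcome by passing to
a minimal subspace and working modulo an ultrafilter.

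\begin{theorem}\label{local}
Let $A$ be a finite set of extreme points of the unit ball of a
dual space $V$ with the 3.2.I.P. Then there are a Hanner space $H$
and linear contractions $\spn A\to H\to V$ whose composition is the
inclusion.
\end{theorem}

\begin{proof}
We use induction on the size of $A$, for all $V$ at once. By
weak$^*$ compactness of balls, the intersection of a chain of
weak$^*$-closed subspaces with the 3.2.I.P. has the 3.2.I.P. We may
therefore replace $V$ by a minimal such subspace containing $A$.
If a support $T$ of this space cuts $A$, then $M_T=V$ by
minimality. Thus {\it every support which cuts $A$ is central.}

Call a central support $Z$ {\em good} if the map $x\mapsto x1_Z$
from $\spn A$ to $V$ is a composition of two contractions through a
Hanner space. Central subsets of good sets are good. So are unions
of two disjoint good sets, as one sees by taking the
$\ell^\infty$-sum of the two Hanner spaces. Thus the good sets form
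an ideal. Suppose that $\Sigma$ is not good, and let $\uu$ be an
ultrafilter of central supports containing no good set. We apply
Section~\ref{sec:cuts} with this filter.

No central support is proper, so $A$ is not decomposable. By
Proposition~\ref{class}(a), either $A$ lies in a trivial class or
it meets at least two classes. In the first case $A1_Z$ spans a
line for some $Z\in\uu$. This $Z$ is good, a contradiction.

In the second case Proposition~\ref{additive} gives a partition of
$A$ into nonempty sets $A'$ and $A''$ with
\[
\|x'+x''\|_\uu=\|x'\|_\uu+\|x''\|_\uu\qquad
(x'\in\spn A',\ x''\in\spn A'').
\]
The signs of the elements of $A$ divide $\Sigma$ into finitely many
sets. Choose $Z\in\uu$ missing those which are negligible. Then
$\|x1_Z\|=\|x\|_\uu$ for all $x\in\spn A$, and so
\[
\spn(A1_Z)=\spn(A'1_Z)\oplus^{\ell^1}\spn(A''1_Z).
\]
The induction hypothesis, applied in $V_Z$ to $A'1_Z$ and $A''1_Z$,
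provides Hanner spaces $H'$ and $H''$. The map $x\mapsto x1_Z$ then
factors contractively through $H'\oplus^{\ell^1}H''$. So $Z$ is
good, again a contradiction.
\end{proof}

\begin{corollary}\label{lust}
Let $X$ be the norm closed span of the extreme points of its unit
ball. Then $X$ has the 3.2.I.P. if and only if, for every finite
dimensional subspace $G$ and every $\varepsilon>0$, there are a
Hanner space $H$ and operators $u:G\to H$ and $v:H\to X$ such that
$vu$ is the inclusion and $\|u\|\,\|v\|\le1+\varepsilon$.
\end{corollary}

\begin{proof}
Suppose that $X$ has the 3.2.I.P. An automorphism of $X$
arbitrarily close to the identity carries $G$ into the span of a
finite set $A$ of extreme points. By Lemma~\ref{signs},
Theorem~\ref{local} applies to $A$ in $X^{**}$. Local reflexivity
returns the image of $H$ to $X$, fixing $\spn A$, with norm
arbitrarily close to one.

Conversely, the condition shows that three balls which meet in
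pairs have a common point after an arbitrarily small increase of
their radii. In a complete space this implies the 3.2.I.P.; see
\cite{Lin} and \cite{MiP}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} E. M. Alfsen and E. G. Effros, {\it Structure in real
Banach spaces I, II}, Ann. of Math. {\bf 96} (1972), 98--173.

\bibitem{BC} H.-J. Bandelt and V. Chepoi, {\it Metric graph theory
and geometry: a survey}, Contemp. Math. {\bf 453} (2008), 49--86.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, {\it On bases and
unconditional convergence of series in Banach spaces}, Studia Math.
{\bf 17} (1958), 151--164.

\bibitem{CER} F. Cunningham, E. G. Effros and N. M. Roy,
{\it $M$-structure in dual Banach spaces}, Israel J. Math. {\bf 14}
(1973), 304--308.

\bibitem{DU} J. Diestel and J. J. Uhl, {\it Vector measures}, Math.
Surveys 15, Amer. Math. Soc., 1977.

\bibitem{ER} C. M. Edwards and G. T. R\"uttimann, {\it On the
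facial structure of the unit balls in a $JBW^*$-triple and its
predual}, J. London Math. Soc. {\bf 38} (1988), 317--332.

\bibitem{Han} O. Hanner, {\it Intersections of translates of convex
bodies}, Math. Scand. {\bf 4} (1956), 65--87.

\bibitem{HL} A. B. Hansen and {\AA}. Lima, {\it The structure of
finite dimensional Banach spaces with the 3.2. intersection
property}, Acta Math. {\bf 146} (1981), 1--23.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, {\it $M$-ideals
in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547,
Springer, 1993.

\bibitem{Hay} R. Haydon, {\it Some more characterizations of Banach
spaces containing $\ell_1$}, Math. Proc. Cambridge Philos. Soc.
{\bf 80} (1976), 269--276.

\bibitem{KMP} V. Kadets, M. Mart\'{\i}n and R. Pay\'a, {\it Recent
progress and open questions on the numerical index of Banach
spaces}, RACSAM {\bf 100} (2006), 155--182.

\bibitem{Lima77} {\AA}. Lima, {\it Intersection properties of balls
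and subspaces in Banach spaces}, Trans. Amer. Math. Soc. {\bf 227}
(1977), 1--62.

\bibitem{Lima78} {\AA}. Lima, {\it Intersection properties of balls
in spaces of compact operators}, Ann. Inst. Fourier {\bf 28}
(1978), no.~3, 35--65.

\bibitem{Lin} J. Lindenstrauss, {\it Extension of compact
operators}, Mem. Amer. Math. Soc. {\bf 48} (1964).

\bibitem{LMP} G. L\'opez, M. Mart\'{\i}n and R. Pay\'a, {\it Real
Banach spaces with numerical index 1}, Bull. London Math. Soc.
{\bf 31} (1999), 207--212.

\bibitem{MP} M. Mart\'{\i}n and R. Pay\'a, {\it On CL-spaces and
almost CL-spaces}, Ark. Mat. {\bf 42} (2004), 107--118.

\bibitem{MiP} B. Miesch and M. Pav\'on, {\it Ball intersection
properties in metric spaces}, arXiv:1610.03307.

\end{thebibliography}

\end{document}
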